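\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\operatorname{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}

\title[Massey and Fukaya products compared directly]
{A direct comparison of Massey and Fukaya products on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

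\begin{document}
\maketitle

The purpose of this note is to give a short proof of the main result of
Polishchuk's paper \cite{P1}. That result confirms a prediction of
homological mirror symmetry \cite{Kon}: the triple Massey product attached
to two line bundles of degree zero and two points of an elliptic curve is a
ratio of theta-functions, and the equivalence of \cite{PZ} matches it with
the Fukaya product counting rectangles on the mirror torus.

In \cite{P1} the two products are evaluated separately and then linked in
two ways. One link is Kronecker's identity. The other is a theorem of
Fukaya \cite{F} resting on the $A_\infty$-constraints, supplemented by a
non-transversal computation which fixes a constant. The later formula of
\cite[Theorem 4]{P3} shortens the computation on the curve but does not
involve the torus, while the $A_\infty$-equivalence of \cite{P2} uses
triple products from \cite{P1} as input.

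We show that neither link is needed. The Massey product is the value of a
section with one prescribed pole. Such a section is obtained by summing the
translates of a single fraction, and expanding the fractions in geometric
series lists the rectangles, with their signs and weights. This comparison
uses no theta-functions, analytic continuation or $A_\infty$-constraints,
and leaves no constant to be determined. The sum of fractions is the
classical Lambert series for Kronecker's function (see \cite{Kr},
\cite[Ch.~VIII]{W}), and Appell's series plays a similar role in
\cite[\S3.3]{P1}. Our observation is that the opening step of the usual
proof of Kronecker's identity is already the whole comparison. The identity
itself becomes a corollary.

The proof is complete at the end of Section 2. Section 3 is a supplement,
in which the same method is applied to circles of arbitrary rational
slopes, including parallelograms and trapezoids. It also recovers the
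statement of \cite{P1} that the two available definitions of the mirror
functor on $\Ext^1$ agree. The step functions used there come from the
Morse-theoretic approach of Kontsevich and Soibelman \cite{KS}, in the form
given to it by Kajiura \cite{Ka1,Ka2}. For Massey products they can be used
without dg-categories or perturbation theory.

We abbreviate $\exp(2\pi iz)$ to $\e(z)$.

\section{Triple Massey products}

\subsection{Definition}\label{def}
Let $X_1,\dots,X_4$ be coherent sheaves, let $a:X_1\to X_2$ and
$c:X_3\to X_4$ be morphisms, and let $b\in\Ext^1(X_2,X_3)$ be the class of
an extension
$$0\to X_3\to C\to X_2\to 0.$$
The Massey product $MP(a,b,c)\subset\Hom(X_1,X_4)$ consists of the
composites $\tilde c\circ\tilde a$, where $\tilde a:X_1\to C$ lifts $a$ and
$\tilde c:C\to X_4$ extends $c$.

\subsection{Two line bundles and two points}
Let $E=\C/\Gamma$, where $\Gamma=\Z+\Z\tau$ and $\operatorname{Im}\tau>0$.
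Denote the origin of $E$ by $x_0$ and put $\omega=2\pi i\,dz$. Fix
$x,y\in\C\setminus\Gamma$, and let $\LL$ be the line bundle whose sections
are the functions satisfying
\begin{equation}\label{mult}
s(z+1)=s(z),\qquad s(z+\tau)=\e(-y)s(z).
\end{equation}
Evaluation at $z=0$ and at $z=x$ gives morphisms
$$f_1:\OO\to\OO_{x_0},\qquad f_3:\LL\to\OO_x,\qquad f_x:\OO\to\OO_x.$$
Let $f_2\in\Hom(\LL,\OO_{x_0})^*$ be dual to evaluation at $0$. The Serre
duality isomorphism $S_\omega:\Hom(A,B)^*\to\Ext^1(B,A)$ is normalized by
the residue, as in \cite{P1}. Thus $S_\omega(f_2)$ is the class of
\begin{equation}\label{ext}
0\longrightarrow\LL\longrightarrow\LL(x_0)
\xrightarrow{\ s\mapsto\Res_0(s\omega)\ }\OO_{x_0}\longrightarrow0.
\end{equation}

\begin{lem}\label{lift}
Let $s$ be a meromorphic solution of \eqref{mult} whose poles are simple
and lie in $\Gamma$, with $\Res_0(s\omega)=1$. Then
$MP(f_1,S_\omega(f_2),f_3)$ consists of the single element $s(x)f_x$.
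\end{lem}

\begin{proof}
Such functions are exactly the lifts of $f_1$ to $\LL(x_0)$. Two of them
differ by an entire solution $\sum c_m\e(mz)$ of \eqref{mult}. Then
$c_m\e(m\tau)=c_m\e(-y)$, so all $c_m$ vanish. Since $x\ne x_0$ in $E$, the
only extension of $f_3$ to $\LL(x_0)$ is evaluation at $x$.
\end{proof}

\section{Comparison with the Fukaya product}

\subsection{The series of rectangles}\label{rect}
Write $y=\alpha_1\tau+\beta_1$ and $x=\alpha_2\tau+\beta_2$ with real
$\alpha_i,\beta_i$. We use coordinates $(u,v)$ on $\R^2/\Z^2$, the
negatives of those in \cite{P1}. Consider the circles
$$\La_1:\ v=0,\qquad \La_2:\ u=0,\qquad
\La_3:\ v=\alpha_1,\qquad \La_4:\ u=\alpha_2.$$
The first two carry trivial local systems. Parallel transport through a
distance $t$ is $\e(t\beta_1)$ rightwards along $\La_3$, and
$\e(t\beta_2)$ downwards along $\La_4$. The intersection points give
generators $e_i\in\Hom(\La_i,\La_{i+1})$ of degrees $0,1,0$, and
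$e_0\in\Hom(\La_1,\La_4)$.

The Fukaya product $m_3(e_1,e_2,e_3)$ is defined when
$\alpha_1,\alpha_2\notin\Z$. It counts the rectangles with opposite
vertices $(0,0)$ and $(n+\alpha_2,m+\alpha_1)$, where $m,n\in\Z$ and
$(m+\alpha_1)(n+\alpha_2)>0$. Each contributes
$$\sign(m+\alpha_1)\,\e\bigl(\tau(m+\alpha_1)(n+\alpha_2)
+(m+\alpha_1)\beta_2+(n+\alpha_2)\beta_1\bigr)\,e_0 .$$
The sum converges absolutely, since the side lengths are bounded away from
zero. Putting $K=\e(\tau\alpha_1\alpha_2+\alpha_1\beta_2+\alpha_2\beta_1)$,
we get $m_3(e_1,e_2,e_3)=Kf(x,y)\,e_0$ with
\begin{equation}\label{f}
f(x,y)=\sum_{(m+\alpha_1)(n+\alpha_2)>0}
\sign(m+\alpha_1)\,\e(mn\tau+mx+ny).
\end{equation}

Let $\Phi$ be the equivalence of \cite{PZ}, defined on morphisms of degree
one by means of $S_\omega$. This is the functor $\Phi_{2\pi i\,dz}$ of
\cite{P1}. By its definition, recalled in \S\ref{functor}, it takes
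$\La_1,\dots,\La_4$ to $\OO,\OO_{x_0},\LL,\OO_x$, and
\begin{equation}\label{dict}
\Phi(e_1)=f_1,\quad \Phi(e_2)=S_\omega(f_2),\quad
\Phi(e_3)=Kf_3,\quad \Phi(e_0)=f_x.
\end{equation}

\subsection{The main theorem}
Let $\theta(z)=\sum_n\e(\tau n^2/2+nz)$ and $\xi=(\tau+1)/2$. Recall that
$\theta$ has period $1$, that $\theta(z+\tau)=\e(-z-\tau/2)\theta(z)$, and
that the zeros of $\theta$ are simple and form the coset $\xi+\Gamma$.

\begin{thm}\label{main}
{\rm(a)} If $\alpha_1,\alpha_2\notin\Z$, then
$$MP(\Phi(e_1),\Phi(e_2),\Phi(e_3))=-\Phi(m_3(e_1,e_2,e_3)).$$
{\rm(b)} For all $x,y\notin\Gamma$ one has
$$MP(f_1,S_\omega(f_2),f_3)=\frac{\theta'(\xi)}{2\pi i}\cdot
\frac{\theta(x+y+\xi)}{\theta(x+\xi)\theta(y+\xi)}\cdot f_x .$$
\end{thm}

\begin{proof}
(a) Let $k$ be the integer with $0<k+\alpha_1<1$, and set
$$s(z)=\sum_{n\in\Z}\e(ny)\,\frac{\e(k(z+n\tau))}{\e(z+n\tau)-1}.$$
With $r=|\e(\tau)|<1$, the terms are $O(r^{n(k+\alpha_1)})$ as
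$n\to+\infty$ and $O(r^{|n|(1-k-\alpha_1)})$ as $n\to-\infty$, locally
uniformly in $z$. So $s$ is meromorphic with simple poles in $\Gamma$.
Shifting $n$ gives \eqref{mult}, and the term $n=0$ gives
$\Res_0(s\omega)=1$. By Lemma \ref{lift} and \eqref{dict}, the Massey
product in (a) equals $Ks(x)f_x$.

The number $w=\e(x+n\tau)$ has modulus $r^{n+\alpha_2}$, and $m\ge k$ is
equivalent to $m+\alpha_1>0$. Therefore
$$\frac{w^k}{1-w}=\sum_{m:\ (m+\alpha_1)(n+\alpha_2)>0}
\sign(m+\alpha_1)\,w^m .$$
Multiplying by $\e(ny)$ and summing over $n$ gives $-s(x)=f(x,y)$, as
required.

(b) As a function of $x$, the coefficient on the right satisfies the
conditions of Lemma \ref{lift}.
\end{proof}

Combining the two parts and using $\theta(z+\xi)=-\e(-z)\theta(z-\xi)$, we
obtain Kronecker's identity.

\begin{cor}\label{kron}
For $\alpha_1,\alpha_2\notin\Z$ one has
$$f(x,y)=\frac{\theta'(\xi)}{2\pi i}\cdot
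\frac{\theta(x+y-\xi)}{\theta(x-\xi)\theta(y-\xi)} .$$
\end{cor}

\begin{rem}
Multiplying $\omega$ by a constant divides the class of \eqref{ext} by that
constant. Hence (b) is \cite[Proposition 1.2]{P1}, which is stated for the
form $\theta'(\xi)dz$, and $2\pi i\,dz$ is the only form for which (a)
holds. The comparison is asserted up to sign in \cite[Corollary 2.2]{P1},
and the sign is omitted in \cite[\S2.4]{P1}. The minus in (a) agrees with
the explicit formulas of that paper, since the theta ratios in (b) and in
Corollary \ref{kron} are opposite.
\end{rem}

\section{Circles of arbitrary slopes}

Each monomial $w^m$ entered the above proof only on that side of the pole
where it decays. The same rule produces lifts in general.

\subsection{Fukaya products}
We consider geodesic circles $\La$ of slope $\la\in\Q\cup\{+\infty\}$ with
unitary local systems $M$ of rank one. They are taken in {\it general
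position}: distinct, with no three through a point. A {\it line} of $\La$
is a component of its preimage in $\R^2$. Non-vertical lines are oriented
rightwards and regarded as functions $v=\ell(u)$. Vertical lines are
oriented upwards. The space
$\Hom(\La,\La')=\bigoplus_{p\in\La\cap\La'}\Hom(M_p,M'_p)$ has degree $0$
if $\la<\la'$ and degree $1$ if $\la>\la'$.

Let $a_i\in\Hom(\La_i,\La_{i+1})$, and let $\gamma$ be a path running
successively along lines $\ell_i$ of the $\La_i$. Its {\it weight} is
$\e(\tau\int_\gamma v\,du)$ times the composite of the parallel transports
along its sides and the $a_i$ at its corners. For a clockwise polygon the
integral is the area. The component of $m_2$ (resp.\ $m_3$) at the image of
$p_0\in\R^2$ is the sum of the weights of the clockwise triangles (resp.\
clockwise convex quadrangles) starting at $p_0$. A quadrangle is counted
with the sign $-\sigma_1$, where $\sigma_i=\pm1$ is the direction in which
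$\ell_i$ is traversed. This is the sign rule of \cite[\S1.5]{P2} in our
coordinates, and it agrees with \S\ref{rect}.

\subsection{The mirror functor}\label{functor}
We recall $\Phi$ in an invariant form (cf.\ \cite{AP}). Write
$z=u\tau+\beta$. A non-vertical $\La$ goes to a bundle $V$. The fibre $V_z$
is spanned by the spaces $M_p$, where $p$ runs over the points of abscissa
$u$ on the lines of $\La$, subject to the rule that a vector placed at
$p+(0,1)$ equals $\e(\beta)$ times the same vector placed at $p$.
Translation by $(1,0)$ identifies $V_z$ with $V_{z+\tau}$. Carrying vectors
along lines by the weights of paths gives holomorphic frames of $V$ over
$\C/\Z$. Raising a line by $1$ multiplies the corresponding section by a
constant times $\e(z)$. A vertical circle, described as $\La_4$ was in
\S\ref{rect}, goes to $\OO_x$, whose fibre is identified with the fibre of
$M$ at $v=0$.

For a chain of lines $\ell_i,\dots,\ell_k$ with non-vertical ends, let
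$\langle\ell_i\dots\ell_k\rangle:V_{i,z}\to V_{k,z}$ be the weight of the
path from $(u,\ell_i(u))$ to $(u,\ell_k(u))$, extended by zero to the other
summands of $V_{i,z}$. Chains are always counted modulo simultaneous
vertical translation. In the above frames this {\it monomial} is a constant
multiple of a matrix unit times $\e(mz)$, and the pairs $(\ell_i,\ell_k)$
correspond bijectively to these Fourier modes. Monomials compose by
concatenation of chains.

For $a\in\Hom(\La,\La')$ of degree zero, $\Phi(a)$ is the theta series
$\sum\langle\ell\,\ell'\rangle$. If $\La'$ is vertical, $\Phi(a)$ instead
applies $a$ to a vector of $V_x$ and transports the result to $v=0$.

To describe extensions, define the {\it jump} of a section across a circle
$u=c$ as its Fourier series just to the right of $c$ minus its Fourier
series just to the left. A section with zero jump extends holomorphically.
It follows that a section with convergent jump continues across the circle
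from either side. Likewise, the jump $-\sum_m\e(m(z-x))$ signifies a simple
pole at $x$ with $\Res_x(s\omega)=1$, because it is the jump of
$1/(\e(z-x)-1)$.

Now let $a$ have degree one. If $\La$ is not vertical, place each monomial
$\langle\ell\,\ell'\rangle$ on the circle $u=u(\ell\cap\ell')$. This gives
a \v Cech cocycle $g_a$ on finitely many circles in $E$. If $\La$ is
vertical, transport from $v=0$ followed by $a$ gives a vector
$\bar a\in V'_x$, and we place $g_a=\bar a\sum_m\e(m(z-x))$ on the circle
through $x$. In both cases $\Phi(a)$ is the class of the extension
\begin{equation}\label{C}
C=\{(s',s):\ s\in\Phi(\La),\ \
s'\text{ a section of $V'$ with jump }-g_as\}.
\end{equation}
Indeed, the sum of the constant terms of a scalar cocycle vanishes on jumps
of functions on $E$, and it equals $1$ for the residue extension. So it is
the trace $H^1(\OO)\to\C$ attached to $\omega$. For $b\in\Hom(\La',\La)$,
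only the chains $(\ell',\ell,\ell')$ contribute to the constant terms of
$\tr(g_a\Phi(b))$, and they give $\sum_p a_pb_p$. This is the duality that
defines $\Phi(a)$.

For example, the bundle attached to $\La_3$ in \S\ref{rect} has the frame
$\e(yu)$ placed at $(u,\alpha_1)$, which gives \eqref{mult} and
\eqref{dict}.

\subsection{Construction of lifts}
Suppose that $a_i,a_{i+1}$ have total degree one and that $\La_i,\La_{i+2}$
are not vertical. For a chain $(\ell_i,\ell_{i+1},\ell_{i+2})$, let $c$ be
the abscissa of its corner of degree one, and put
$\delta=\ell_{i+2}-\ell_i$. The composite cocycle $g$, equal to
$\Phi(a_{i+1})g_{a_i}$ or to $g_{a_{i+1}}\Phi(a_i)$, consists of the
monomials of all such chains, each placed on its circle $u=c$. This holds
for vertical $\La_{i+1}$ as well, since raising $\ell_{i+2}$ by $1$ then
multiplies the monomial by $\e(z-x)$.

Let $\eps_i(u)$ be the common sign of the three numbers
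\begin{equation}\label{three}
u-c,\qquad \delta(c),\qquad \delta(u),
\end{equation}
or zero if their signs differ. Summing over all chains, set
$$H_i=\sum\eps_i(u)\,\langle\ell_i\,\ell_{i+1}\,\ell_{i+2}\rangle .$$

\begin{lem}\label{H}
Off finitely many circles in $E$, this series converges absolutely to a
holomorphic map $V_i\to V_{i+2}$. If $m_2(a_i,a_{i+1})=0$, then the jump of
$H_i$ is $g$.
\end{lem}

\begin{proof}
The integral $\int v\,du$ in a monomial is the area of a possibly
degenerate triangle plus $\int_c^u\delta$. If $\eps_i(u)\ne0$, it is at
least $|u-c|\,|\delta(c)|/2$. The pairs $(c,\delta(c))$ lie in finitely
many cosets of $\Z^2$ and occur with bounded multiplicity, and
$\delta(c)\neq0$ by general position. So the series converges for the same
reason as \eqref{f}. It descends to $E$ because the construction is
invariant under translation by $(1,0)$.

The function $\eps_i$ steps by $+1$ at $c$, and these steps give $g$. It
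has another step only if $\la_i>\la_{i+2}$, namely a step by $-1$ at the
zero of $\delta$. There the path closes up to a clockwise triangle. For
fixed $\ell_i,\ell_{i+2}$, the sum of the weights of these triangles is a
component of $m_2(a_i,a_{i+1})$, so the additional steps cancel.
\end{proof}

When the assumptions of this subsection on the degrees and slopes fail, we
put $H_i=0$ and $\eps_i=0$.

\subsection{Comparison in general}
Recall that a triple Massey product can be computed, up to sign, from the
cone of any one of its three arguments \cite[Proposition 3.3]{CF}. Using
the first, one extends the middle morphism to the cone and composes with
the last. Using the last, one proceeds dually.

\begin{prop}\label{gen}
Let $\la_1<\la_4$, let $a_j$ have degree one, and let the other two of
$a_1,a_2,a_3$ have degree zero. If $m_2(a_1,a_2)=0$ and $m_2(a_2,a_3)=0$,
then
$$\Phi(m_3(a_1,a_2,a_3))=\Phi(a_3)H_1-H_2\Phi(a_1),$$
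and this morphism belongs to $\pm MP(\Phi(a_1),\Phi(a_2),\Phi(a_3))$.
\end{prop}

\begin{proof}
Denote the right-hand side by $R$, and let $C$ be the extension \eqref{C}
for $a_j$. Lemma \ref{H} gives the following maps of sheaves.

If $j=1$, the map $(s',s)\mapsto\Phi(a_2)s'+H_1s$ extends $\Phi(a_2)$ to
$C$. Its composite with $\Phi(a_3)$ is $(s',s)\mapsto Rs$.

If $j=3$, the map $(-H_2,\Phi(a_2))$ lifts $\Phi(a_2)$ to $C$. Its
composite with $\Phi(a_1)$ is $(R,0)$.

If $j=2$, the map $(-H_1,\Phi(a_1))$ lifts $\Phi(a_1)$, the map
$(s',s)\mapsto\Phi(a_3)s'+H_2s$ extends $\Phi(a_3)$, and their composite is
$-R$. The second map is well defined in the vertical cases too, where
$H_2=0$. If $\La_4$ is vertical, its point lies off the circles carrying
the jumps. If only $\La_2$ is vertical, then $m_2(a_2,a_3)=0$ says that
$\Phi(a_3)\bar a_2=0$, so $\Phi(a_3)s'$ has no pole.

In each case $R$ is a morphism of sheaves lying in $\pm MP$. It remains to
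compute it. Concatenating chains, we have
$$R=\sum\bigl(\eps_1(u)-\eps_2(u)\bigr)
\langle\ell_1\ell_2\ell_3\ell_4\rangle .$$
Put $p_0=\ell_4\cap\ell_1$ and $p_i=\ell_i\cap\ell_{i+1}$, and let $u_i$ be
the abscissa of $p_i$. Since $R$ is holomorphic, its Fourier mode
$(\ell_1,\ell_4)$ can be read off at any $u$, and we let $u$ tend to $u_0$
from the right. (If $\La_4$ is vertical, $R$ is evaluated at $u=u_0$ in any
case.) The path then becomes the closed polygon $p_0p_1p_2p_3$. We must
show that $\eps_1-\eps_2$ equals $-\sigma_1$ if this polygon is clockwise
convex, and vanishes otherwise.

The polygon is clockwise convex exactly when it turns right at every
vertex. This means that $\sigma_i$ changes sign where the slope increases
and keeps its sign where the slope decreases. The table lists the resulting
patterns and the signs of the numbers \eqref{three}. Here $\rho=1$ if
$u_0\ge u_2$ and $\rho=-1$ otherwise.
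$$\begin{array}{c|c|c|c}
j&\text{convex }(\sigma_1,\sigma_2,\sigma_3,\sigma_4)
 &\text{signs for }\eps_1&\text{signs for }\eps_2\\ \hline
1&\pm(+,+,-,+)&-\sigma_1,\ -\sigma_2,\ -\sigma_4&\\
2&\pm(+,-,-,+)&\rho,\ \sigma_2,\ -\sigma_4&\rho,\ -\sigma_3,\ \sigma_1\\
3&\pm(+,-,+,+)&&\sigma_4,\ \sigma_3,\ \sigma_1
\end{array}$$
Each sign of $\delta$ records on which side of a line a vertex lies. For
instance, take $j=2$ and $i=1$. Then $\delta(c)>0$ says that $p_2$ is above
$\ell_1$, which means $\sigma_2=1$ because $\la_2>\la_1$.

The four signs $\sigma_i$ of a closed path cannot all be equal, and this
settles $j=1$ and $j=3$. Let $j=2$. If $\sigma_2=-\sigma_4=\rho$, then
$\rho u_1\le\rho u_2\le\rho u_0\le\rho u_3$. As $\ell_1,\ell_3$ are not
vertical, this forces $\sigma_3=-\sigma_1=\rho$. So $\eps_1\ne0$ precisely
for the convex pattern with $\sigma_1=-\rho$. If
$\sigma_1=-\sigma_3=\rho$, then $\rho u_3<\rho u_2\le\rho u_0<\rho u_1$.
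This forces $\ell_2,\ell_4$ to be non-vertical and
$\sigma_4=-\sigma_2=\rho$. So $\eps_2\ne0$ precisely for the convex pattern
with $\sigma_1=\rho$. In both situations $\eps_1-\eps_2=-\sigma_1$.
\end{proof}

\subsection{Fukaya's definition of the functor}
Fukaya \cite{F} constructs an equivalence $\Phi'$ which equals $\Phi$ in
degree zero and is defined in degree one by resolutions. In particular, let
$a:X\to Y$ have degree one, and let
\begin{equation}\label{res}
0\to\Phi(Y)\xrightarrow{\Phi(d_0)}\Phi(Z_0)
\xrightarrow{\Phi(d_1)}\Phi(Z_1)\to0
\end{equation}
be exact, with $\Hom^1(X,Z_0)=0$. Then $\Phi'(a)$ is the pull-back of
\eqref{res} along $\pm\Phi(m_3(a,d_0,d_1))$. The sign is a matter of
convention, like the overall sign of this $m_3$, and it differs between
\cite{F} and \cite{P1}. With our rule for $m_3$ we take the plus sign. The
following is \cite[Proposition 2.4]{P1}.

\begin{cor}
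One has $\Phi'=\Phi$. Hence Theorem \ref{main} holds for Fukaya's functor
as well.
\end{cor}

\begin{proof}
The two equivalences differ by a natural automorphism of $\Ext^1$. By Serre
duality and Yoneda's lemma it comes from an automorphism of the identity
functor on coherent sheaves, so it is a constant. Take for \eqref{res} the
sequence $0\to\OO\to\OO(\xi)\to\OO_\xi\to0$, which corresponds to the
circles $v=0$, $v=u$ and $u=1/2$. Take for $X$ a circle of slope $1/2$ in
general position, and let $a\ne0$. The case $j=1$ in the proof of
Proposition \ref{gen} gives a map from the extension $\Phi(a)$ to
\eqref{res} which is the identity on $\Phi(Y)$ and induces
$\Phi(m_3(a,d_0,d_1))$ on the quotients. Thus $\Phi'(a)=\Phi(a)$, and the
constant is $1$.
\end{proof}

\end{document}
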